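\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{\mathsf{d}}
\def\Id{\mathrm{Id}}
\def\Ent{\mathrm{Ent}}
\def\re{\mathrm{Re}\,}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Strong Laws and Central Limit Theorems\\ for Interacting Super-OU Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider supercritical super-OU processes whose drift and growth rate depend on the distribution of the whole population. Such processes lack the branching property, and their mean-field equation may have many steady states. For symmetric pair potentials, which need not be convex or small, we prove that the normalized population converges almost surely to one spectrally stable steady state. For general interactions we prove that, on the event of convergence, the process follows a single random solution of the nonlinear mean-field equation up to essentially the square root of its mass. Outside one doubly degenerate case, the difference obeys a central limit theorem with an explicit positive variance. The known trichotomy of small, critical and large branching rates is the linear case. The branching noise is only required to have a second moment.
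\end{abstract}

\section{Introduction}
\subsection{Model}

Fix an integer $d\ge1$ and numbers $b,\sigma>0$. Let $\{T_t\}$ be the semigroup of the Ornstein-Uhlenbeck (OU) operator $L=\frac12\sigma^2\Delta-bx\cdot\nabla$ on $\R^d$, and let $\varphi$ be its invariant density. The integral of $f$ against $\mu$ is written $\la f,\mu\ra$.

The interaction is described by two kernels,
$$K(x,y)=\kappa y+K_0(x,y)\in\R^d\qquad\mbox{and}\qquad a(x,y)\in\R .$$
Here $\kappa\in\R$, the functions $K_0$ and $a$ are bounded together with all their derivatives, and $\alpha_0:=\inf a>0$. Put
$$K_\nu(x)=\la K(x,\cdot),\nu\ra,\qquad a_\nu(x)=\la a(x,\cdot),\nu\ra,\qquad I_\nu f=K_\nu\cdot\nabla f+a_\nu f .$$
In a population with distribution $\nu$, an individual at $x$ has drift $-bx+K_\nu(x)$ and growth rate $a_\nu(x)$. The branching noise is given by
\begin{equation}\label{psi}
\psi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda z}-1+\lambda z)\,\pi(dz),\qquad
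A:=2\beta+\int z^2\pi(dz)\in(0,\infty),
\end{equation}
where $\beta\ge0$ and $\pi$ is a measure on $(0,\infty)$.

Let $X$ be a c\`adl\`ag process of finite measures on $\R^d$, adapted to a filtration $\{\cF_t\}$ that satisfies the usual conditions. All random variables below are $\cF_\infty$-measurable. We assume that $X_0\neq0$ is non-random with compact support, and that $t\mapsto\la e^{p|x|},X_t\ra$ is locally bounded for each $p$. Write
$$N_t=\la 1,X_t\ra,\qquad m_t=X_t/N_t\quad(m_t=\delta_0\mbox{ if }N_t=0).$$
We call $X$ an \emph{interacting super-OU process} if
\begin{equation}\label{MP}
\la f,X_t\ra=\la f,X_0\ra+\int_0^t\la Lf+I_{m_s}f,X_s\ra\,ds+\int_0^t\!\!\int f(x)\,M(ds,dx)
\end{equation}
for every $f\in C^2$ that grows at most exponentially together with its first two derivatives. The local martingale measure $M$ is the sum of a continuous orthogonal part, with covariance measure $2\beta X_s(dx)ds$, and the compensated jumps of $X$. These jumps have the form $z\delta_x$ and occur with intensity $ds\,X_s(dx)\pi(dz)$. Thus $\iint g\,dM$ has predictable bracket $A\int\la g_s^2,X_s\ra ds$. For constructions of interacting superprocesses see \cite{MR,Perkins,Gill}. Our results hold for every solution of \eqref{MP}; we use neither uniqueness nor the Markov property.

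If $K=0$ and $a\equiv\alpha$, then $X$ is the super-OU process of Ren, Song and Zhang \cite{RSZ}. If $K(x,y)=by-\nabla w(x-y)$ with $w$ even, there is no external force, and $X$ is a super-Brownian motion with pair potential $\frac b2|x-y|^2+w(x-y)$. For $w=0$ and quadratic $\psi$ this is Gill's process \cite{Gill}. A non-constant $a$ describes frequency-dependent selection.

Let $\alpha(m)=\la a_m,m\ra$ and $\cE=\{N_t\to0\}$. Lemma \ref{mass} shows that
\begin{equation}\label{W}
W_t:=N_t\exp\Big(-\int_0^t\alpha(m_s)ds\Big)\to W_\infty\ \mbox{ a.s.},\qquad \{W_\infty=0\}=\cE\ \mbox{ a.s.},\qquad\P(\cE)<1 .
\end{equation}
We ask whether $m_t$ converges on $\cE^c$, and how $\la f,X_t\ra$ should be centered and scaled to have a non-degenerate limit.

For processes with the branching property these questions are well understood. Central limit theorems for finitely many types go back to Kesten and Stigum \cite{KS} and Athreya \cite{Ath}. OU motion was treated in \cite{AM,Mi}, and \cite{RSZ} obtained non-degenerate limits in every regime by subtracting a finite sum of martingale limits. More general motions and non-local branching are covered in \cite{RSZ2,RSZ3,DH,Yang}. These works rely on a linear mean semigroup and on independent subpopulations.

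Much less is known with interaction. Engl\"ander \cite{Eng}, Gill \cite{Gill} and Engl\"ander and Zhang \cite{EZ} proved laws of large numbers for linear forces. In that case the system is a random translate of a non-interacting one. Results on general mean-field branching diffusions, such as \cite{CRT}, concern a large initial population and a fixed time horizon. We know of no earlier strong law or long-time central limit theorem for a supercritical superprocess with a nonlinear mean-field force.

Here we prove both. The centering of \cite{RSZ} has no direct analogue, since the slow modes feed into each other and may relax subexponentially. We replace it by an exact solution of the nonlinear equation, whose initial value is chosen using the whole future of the noise.

The backbone decomposition used in \cite{Mi,RSZ} is not available. We regard $X$ instead as a perturbed orbit of an infinite-dimensional flow, and we borrow several ideas from finite dimensions. Kesten \cite{Kesten} studied growth models with a nonlinear homogeneous mean map. For stochastic approximation, almost sure shadowing is in Bena\"{\i}m \cite{Ben}, avoidance of unstable points in Pemantle \cite{Pem}, convergence by \L ojasiewicz's inequality in Tadi\'c \cite{Tad}, and the three regimes at a hyperbolic sink in Zhang \cite{Zhang}. We also use weighted Sobolev spaces as in \cite{FM}, the Lyapunov-Perron method \cite{Henry}, and Simon's reduction \cite{Simon}. Choi, Jeong and Seo \cite{CJS} applied that reduction to the deterministic McKean-Vlasov equation on the torus with analytic potentials.

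\subsection{The mean-field equation and its linearization}

Let $v_p(x)=\exp(p\sqrt{1+|x|^2})$. Let $E_j$ be the weighted Sobolev space with norm
$$\|f\|_j^2=\sum_{|p|\le j}\int|\partial^pf|^2v_{-2}\,dx .$$
We fix $k=d+1$ and write $\cH=E_k^*$, with norm $\|\cdot\|$. By Sobolev's embedding, $x\mapsto\delta_x$ is continuous in $\cH$ and $\|\delta_x\|\le Cv_1(x)$, so $X_t\in\cH$. Our class of test functions is
$$\mathcal P=\{f\mbox{ Borel}:\ |f|\le Cv_{1/2}\mbox{ for some }C\}\subset E_0 .$$

Deleting $M$ from \eqref{MP} gives the \emph{mean-field equation}
\begin{equation}\label{MF}
\frac d{dt}\la f,u_t\ra=\la Lf+I_{u_t/\la1,u_t\ra}f,u_t\ra .
\end{equation}
Its mild solution with $u_0=\mu$ is denoted by $S_t\mu$, and we put $\Phi_t(\mu)=S_t\mu/\la1,S_t\mu\ra$. Note that $S_t(c\mu)=cS_t\mu$ for $c>0$. A \emph{steady state} is a probability measure $m$ with all exponential moments such that $S_tm=e^{\alpha(m)t}m$.

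Fix a steady state $m$ and write $\alpha=\alpha(m)$. The linearization of \eqref{MF} at $m$ acts on test functions by
\begin{equation}\label{G}
\cG f(y)=Lf(y)+I_mf(y)+\la I_{\delta_y}f,m\ra-\la I_mf,m\ra .
\end{equation}
By Lemma \ref{flow}, $\cG$ generates a semigroup $\{P_t\}$ on $E_0$ which is compact for $t>0$. Every $f\in E_0$ therefore has a spectral decomposition
$$f=f_++f_0+f_-,$$
corresponding to $\re\lambda>\alpha/2$, $\re\lambda=\alpha/2$ and the rest of the spectrum. The first two parts lie in finite-dimensional invariant subspaces of $E_k$, where $P_t$ is defined for all $t\in\R$. For $f\in\mathcal P$ with $f_0=0$, define
\begin{equation}\label{sigma}
\sigma_f^2=A\int_0^\infty e^{-\alpha s}\la(P_sf_-)^2,m\ra\,ds+A\int_0^\infty e^{\alpha s}\la(P_{-s}f_+)^2,m\ra\,ds .
\end{equation}
If $f_0\ne0$, Jordan's normal form gives $e^{-\alpha s/2}P_sf_0=s^\ell\sum_\omega e^{i\omega s}g_\omega+O(s^{\ell-1})$. Here $\ell=\ell(f)\ge0$ is an integer, the $\omega$ are finitely many distinct reals, and $g_\omega\ne0$. Define
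\begin{equation}\label{rho}
\rho_f^2=\lim_{t\to\infty}\frac A{t^{2\ell+1}}\int_0^te^{-\alpha s}\la(P_sf_0)^2,m\ra\,ds=\frac A{2\ell+1}\sum_\omega\la|g_\omega|^2,m\ra .
\end{equation}
Both quantities are finite. Since $m$ is equivalent to Lebesgue measure and $P_s$ is strongly continuous, they are positive unless $f=0$ a.e.

By homogeneity $P_t^*m=e^{\alpha t}m$, so $P_t$ preserves $\{f:\la f,m\ra=0\}$. The \emph{spectral gap} of $m$ is
$$\gamma(m)=\alpha-\sup\{\re\lambda:\ \lambda\mbox{ is an eigenvalue of $\cG$ on this subspace}\}.$$
On this subspace $e^{-\alpha t}P_t$ is dual to the semigroup $\Lambda_t:=D\Phi_t(m)$ on $\{u\in\cH:\la1,u\ra=0\}$. So $\Lambda_1$ has spectral radius $e^{-\gamma(m)}$. In the setting of \cite{RSZ} we have $m=\varphi$, $\cG=L+\alpha$ and $\gamma=b$.

\subsection{Main results}

Let $\dd$ be the Wasserstein distance of order one, and let
$$\cC=\cE^c\cap\{m_t\mbox{ converges for }\dd\}.$$
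On $\cC$ the limit is called $m_\infty$. It is in general random, and $\alpha$, $\gamma$, $P_t$, $f_0$, $\sigma_f^2$ and so on refer to $m=m_\infty$.

\subsubsection{The strong law}

\begin{thrm}\label{T1}
Suppose that $a\equiv\alpha$ and $K_0(x,y)=-\nabla_xw(x,y)$, where $w$ is symmetric and bounded together with all its derivatives. Suppose that either $\kappa<b$, or $\kappa=b$ and $w$ depends only on $x-y$. Then $\cC=\cE^c$ a.s. Moreover, almost surely on $\cE^c$, the limit $m_\infty$ is a steady state and
$$e^{-\alpha t}\la f,X_t\ra\to W_\infty\la f,m_\infty\ra\qquad\mbox{for all continuous }f\in\mathcal P .$$
\end{thrm}

The steady states may be degenerate and may form continua. The remaining theorems hold for all kernels $K$ and $a$. They are stated on $\cC$, because without a gradient structure \eqref{MF} itself need not converge.

\subsubsection{The central limit theorem}

A \emph{shadow} of $X$ is a random solution $\overline X_t=S_{t-T}\overline X_T$, $t\ge T$, of \eqref{MF}, started from a positive measure at a finite random time $T$, such that
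\begin{equation}\label{shadow}
\|X_t-\overline X_t\|\le e^{o(t)}\sqrt{N_t}\qquad\mbox{as }t\to\infty .
\end{equation}

\begin{thrm}\label{T2}
Almost surely on $\cC$, the limit $m_\infty$ is a steady state and $X$ has a shadow.
\end{thrm}

We say that $Z_t\to\mathcal N(0,v)$ \emph{stably on} an event $\Omega_0$ if $\E[e^{i\theta Z_t};\Omega_1]\to\E[e^{-\theta^2v/2};\Omega_1]$ for all $\theta\in\R$ and all events $\Omega_1\subset\Omega_0$. If $v>0$, then under $\P(\cdot\,|\,\Omega_0)$ the variable $Z_t/\sqrt v$ is asymptotically standard normal and independent of $(W_\infty,m_\infty)$.

Let $\cC^*\subset\cC$ be the event that at least one of the following holds:
\begin{description}
\item{(a)} $\cG$ has no eigenvalue with real part $\alpha/2$;
\item{(b)} $\|m_t-m_\infty\|\to0$ exponentially fast.
\end{description}

\begin{thrm}\label{T3}
Let $f\in\mathcal P$ and let $\overline X$ be any shadow. As $t\to\infty$,
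\begin{align*}
\frac{\la f,X_t\ra-\la f,\overline X_t\ra}{\sqrt{N_t}}&\to\mathcal N(0,\sigma_f^2)&&\mbox{stably on }\cC^*\cap\{f_0=0\},\\
\frac{\la f,X_t\ra-\la f,\overline X_t\ra}{t^{\ell(f)+1/2}\sqrt{N_t}}&\to\mathcal N(0,\rho_f^2)&&\mbox{stably on }\cC^*\cap\{f_0\ne0\}.
\end{align*}
\end{thrm}

\begin{remark}\rm
Under (a) no rate of convergence is needed, and $m_\infty$ may be degenerate, as it is at a phase transition. By Theorem \ref{T4}, the only case left open on $\cC$ is doubly degenerate: $\gamma=0$ with subexponential convergence, together with an eigenvalue exactly on the line $\re\lambda=\alpha/2$.
\end{remark}

\begin{remark}\rm
Let $\phi_p$ be the orthonormal Hermite eigenfunctions of $L$. If $K=0$ and $a\equiv\alpha$, then \eqref{shadow} forces $\la\phi_p,\overline X_t\ra=e^{(\alpha-|p|b)t}H^p_\infty$ for $2|p|b<\alpha$, where $H^p_\infty$ are the martingale limits of \cite{RSZ}. The other modes of $\overline X$ are negligible, so Theorem \ref{T3} contains the central limit theorems of \cite{RSZ}.

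For Gill's process, $m_\infty=\varphi(\cdot-z)$ with $z$ random. The function $\phi_p(\cdot-z)$ has eigenvalue $\alpha$ if $|p|\le1$, and $\alpha-|p|b$ otherwise. So for $\alpha\notin\{4b,6b,\dots\}$ and $f=\sum c_p\phi_p(\cdot-z)$, the central limit theorem holds on $\cE^c$ with
$$\sigma_f^2=\frac A\alpha\sum_{|p|\le1}c_p^2+A\sum_{|p|\ge2}\frac{c_p^2}{|\alpha-2|p|b|}.$$
\end{remark}

\subsubsection{Small, critical and large branching rates}

\begin{thrm}\label{T4}
The following hold almost surely on $\cC$.
\begin{description}
\item{(i)} $\gamma(m_\infty)\ge0$. If $\gamma>0$, then (b) holds.
\item{(ii)} If $\alpha\le2\gamma$, then $\widetilde W=\lim e^{-\alpha t}N_t$ exists in $(0,\infty)$, and $\widetilde We^{\alpha t}m_\infty$ is a shadow.
\item{(iii)} If $\alpha>2\gamma>0$, then for some $\epsilon>0$,
$$\|m_t-m_\infty-\Lambda_tH_\infty\|=O(e^{-(\gamma+\epsilon)t}),$$
where $H_\infty$ lies in the spectral subspace of $\Lambda_1$ for $\{|z|=e^{-\gamma}\}$ and $H_\infty\ne0$.
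\item{(iv)} Let $m$ be a given steady state with $\gamma(m)=0$. If $m_\infty=m$, then (b) fails.
\end{description}
\end{thrm}

\begin{remark}\rm
Apply Theorem \ref{T3} to $\widetilde f=f-\la f,m_\infty\ra$ and the shadow in (ii). (Steady states with $\gamma>0$ are isolated, hence countable, so we may condition on $m_\infty$.) If $\alpha<2\gamma$, then $\sqrt{N_t}\,\la f,m_t-m_\infty\ra\to\mathcal N(0,\sigma^2_{\widetilde f})$. If $\alpha=2\gamma$ and $\widetilde f_0\ne0$, the same holds with an extra factor $t^{-\ell-1/2}$ and variance $\rho^2_{\widetilde f}$. In cases (iii) and (iv), $m_t-m_\infty$ is much larger than the noise, and the Gaussian term appears only after the shadow is subtracted.
\end{remark}

\section{Preliminaries}

For $R>1$ let $\cK=\cK_R$ be the set of probability measures with $\la v_4,m\ra\le R$. By uniform integrability of $x\mapsto\delta_x\in\cH$, this set is compact in $\cH$, and on it the weak topology agrees with those of $\dd$ and $\|\cdot\|$. Constants may depend on $R$, and in pathwise arguments on the sample point. We write $o_\P$ and $O_\P$ for convergence and boundedness in probability on the event under discussion.

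\subsection{Estimates on the semigroup and the flow}

\begin{lemma}\label{semi}
For $0<t\le1$ and $j\ge0$, the operator $T_t$ is compact on $E_j$, and
\begin{gather}
\|T_tf\|_j\le e^{Ct}\|f\|_j,\qquad\|T_tf\|_{j+1}\le Ct^{-1/2}\|f\|_j,\label{sm}\\
|T_tf|+t^{1/2}|\nabla T_tf|\le Cv_{1/2}\qquad\mbox{if }|f|\le v_{1/2}.\label{pt}
\end{gather}
\end{lemma}
\textbf{Proof:}\quad We have $T_tf(x)=\E f(e^{-bt}x+\sigma_tG)$, with $G$ standard normal and $\sigma_t^2\asymp t$. Hence
$$\partial^pT_tf=e^{-|p|bt}T_t\partial^pf,\qquad (T_tf)^2\le T_t(f^2),\qquad t|\nabla T_tf|^2\le CT_t(f^2).$$
This gives \eqref{pt}. Since $x\cdot\nabla v_{-2}\le0$, the formal adjoint of $L$ satisfies $L^*v_{-2}\le Cv_{-2}$. Thus $\int T_t(f^2)v_{-2}\le e^{Ct}\int f^2v_{-2}$, and \eqref{sm} follows.

With $\theta=e^{-bt}$, the substitution $y=\theta x+\sigma_tG$ gives $\int T_t(f^2)v_{-2\theta}\le C\int f^2v_{-2}$. So $T_t$ maps $E_j$ boundedly into the Sobolev space of order $j+1$ with weight $v_{-2\theta}$. That space embeds compactly in $E_j$, by Rellich's theorem and because $v_{-2}/v_{-2\theta}\to0$ at infinity.\hfill$\Box$

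\smallskip
Let $\{J_r\}$ be a bounded measurable family of operators from $E_{j+1}$ to $E_j$. The evolution family generated by $L+J_r$ is
\begin{equation}\label{dyson}
\sum_{n\ge0}\int_{r<r_1<\dots<r_n<s}T_{r_1-r}J_{r_1}T_{r_2-r_1}\cdots J_{r_n}T_{s-r_n}\,dr_1\cdots dr_n,\qquad 0<s-r\le1 .
\end{equation}
From $E_j$ to $E_{j+1}$, the $n$th term has norm at most $C^{n+1}\sup\|J\|^n(s-r)^{(n-1)/2}/\Gamma(\frac{n+1}2)$. So the family is bounded on $E_j$, has norm $O((s-r)^{-1/2})$ from $E_j$ to $E_{j+1}$, and is an entire function of $J$ in both norms. If $J_r$ maps $\{|f|+|\nabla f|\le v_{1/2}\}$ into $\{|f|\le Cv_{1/2}\}$, the same series shows that the family satisfies \eqref{pt}.

For $\nu\in\cH$ and every $j$, the operator $I_\nu:E_{j+1}\to E_j$ has norm at most $C_j\|\nu\|$. Given a bounded path $\nu_r$ in $\cH$, let $U^\nu_{r,s}$ be the family \eqref{dyson} with $J_r=I_{\nu_r}$. Cutting $[r,s]$ into $k$ pieces, we see that
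\begin{equation}\label{U}
U^\nu_{r,s}:E_0\to E_k\ \mbox{ is bounded and depends smoothly on the path }\nu .
\end{equation}

Define $Q(u)\in E_{k+1}^*$ by $\la f,Q(u)\ra=\la I_uf,u\ra/\la1,u\ra$. This map is smooth on $\{u\in\cH:\la1,u\ra>0\}$. Consider, in the space of bounded Borel paths $[0,1]\to\cH$ with the supremum norm, the equation
\begin{equation}\label{volt}
u_s=y_s+\int_0^sT^*_{s-r}Q(u_r)\,dr,\qquad\inf_s\la1,u_s\ra>0 .
\end{equation}
For $y_s=T_s^*\mu$ it is the mild form of \eqref{MF}.

\begin{lemma}\label{flow}
\begin{description}
\item{(i)} For every measure $\mu\neq0$ with $\la v_1,\mu\ra<\infty$, $S_t\mu$ exists for all $t$. For $t>0$ it is a positive measure equivalent to Lebesgue measure.
\item{(ii)} For $y$ within a fixed distance of $\{T^*_\cdot m:m\in\cK\}$, equation \eqref{volt} has a unique solution $\Psi(y)$. The map $\Psi$ and its first two derivatives are bounded there.
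\item{(iii)} Let $h>0$. As maps from a neighborhood of $\cK$ in $\cH$ to $E_0^*=L^2(v_2dx)$, the $S_s$ and their first two derivatives are bounded uniformly in $s\in[h,1]$.
\item{(iv)} Let $V^m_{r,s}$ be the family \eqref{dyson} on $E_k$ with $J_r=DQ(S_rm)^*$. It is norm continuous in $m\in\cK$, uniformly in $r\le s\le1$. For a steady state $m$ we have $V^m_{r,s}=P_{s-r}$ and $DS_t(m)=P_t^*$. The semigroup $P_t$ is strongly continuous on $E_0$ and satisfies \eqref{pt}. For $t>0$ it maps $E_0$ into $E_k$ and is compact on both spaces.
\end{description}
\end{lemma}
\textbf{Proof:}\quad By \eqref{sm}, equation \eqref{volt} is a Volterra equation with kernel $O((s-r)^{-1/2})$. So solutions are unique, and they continue as long as $\|u_s\|$ and $1/\la1,u_s\ra$ stay bounded.

Let $u_s=S_s\mu$ and $\nu_s=\Phi_s(\mu)$. Uniqueness for the linear equation with coefficients $I_{\nu_s}$ gives
\begin{equation}\label{FK}
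S_s\mu=(U^\nu_{0,s})^*\mu .
\end{equation}
Now $U^\nu$ is the Feynman-Kac family with drift $-bx+K_{\nu_s}$ and potential $a_{\nu_s}$. So $u_s\ge0$ if $\mu\ge0$, and then $\la1,u_s\ra$ increases. Since $|K_{\nu_s}|\le C\la1+|x|,\nu_s\ra$, Gronwall's lemma bounds $\la1+|x|,u_s\ra$ on bounded intervals. This bounds $K_{\nu_s}$, and hence $\la v_1,u_s\ra$. Girsanov's theorem completes (i).

The derivative of \eqref{volt} in $u$ is the identity minus a Volterra operator, so it is invertible. The implicit function theorem and the compactness of $\cK$ give (ii). Part (iii) follows from (ii), \eqref{U} and \eqref{FK}.

The continuity in (iv) follows from (ii) and \eqref{dyson}. Since $DQ$ is homogeneous of degree zero, a steady state has $DQ(S_rm)^*=DQ(m)^*=\cG-L$. By (iii) we have $m\in E_0^*$, so $\cG-L$ maps $E_{j+1}$ to $E_j$ for every $j$. The properties of $P_t$ other than compactness now follow from \eqref{dyson}. Compactness follows from Lemma \ref{semi}, because $\|P_t-T_\epsilon P_{t-\epsilon}\|=O(\sqrt\epsilon)$.\hfill$\Box$

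\subsection{Moments}

\begin{lemma}\label{mass}
The assertions in \eqref{W} hold.
\end{lemma}
\textbf{Proof:}\quad $W$ is a nonnegative local martingale whose bracket is at most $A\int e^{-\alpha_0s}W_sds$. So it is bounded in $L^2$, with $\E W_\infty=N_0$ and $\mathrm{Var}\,W_\infty\le AN_0/\alpha_0$. Apply this computation after the first time $N$ exceeds $r$. Chebyshev's inequality gives $\P(W_\infty=0,\ \sup N>r)\le A/(\alpha_0r)$. Hence $\{W_\infty>0\}=\{\sup N=\infty\}$ a.s.

Choose $\theta>0$ with $\psi(\theta)\le\alpha_0\theta/2$. The drift of $e^{-\theta N_t}$ is at most $-\frac12\alpha_0\theta N_te^{-\theta N_t}$. So $e^{-\theta N_t}$ converges and $\int N_te^{-\theta N_t}dt<\infty$. Therefore $N_t$ tends to $0$ or to $\infty$.\hfill$\Box$

\begin{lemma}\label{mom}
Almost surely on $\cE^c\cap\{\sup_t|\kappa\la x,m_t\ra|<\infty\}$, we have $\sup_t\la v_p,m_t\ra<\infty$ for all $p>0$.
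\end{lemma}
\textbf{Proof:}\quad Let $\tau$ be the first time $|\kappa\la x,m_t\ra|$ exceeds a given level. Before $\tau$, $K_{m_t}$ is bounded. Differentiation shows that, for large $C$, both
$$g_s=e^{C(1-s)}v_{pe^{-b(1-s)}}\qquad\mbox{and}\qquad g_s=e^{-Cs}v_p$$
satisfy $(\partial_s+L+I_{m_{n+s}})g_s\le0$ for $0\le s\le1$ and $n+s<\tau$. Also $e^Cv_{pe^{-b}}\le\frac12v_p+C'$. We use these test functions in \eqref{MP}. On $\{\tau>n\}$ we get
\begin{equation}\label{m1}
\E[\la v_p,X_{n+1}\ra1_{\{\tau>n+1\}}|\cF_n]\le\tfrac12\la v_p,X_n\ra+C'N_n ,
\end{equation}
and on $\{\tau>n+1\}$ we get
\begin{equation}\label{m2}
\la v_p,X_{n+1}\ra\le\tfrac12\la v_p,X_n\ra+C'N_n+\Delta_n,\qquad\sup_{s\le1}\la v_p,X_{n+s}\ra\le C(\la v_p,X_n\ra+\Delta_n).
\end{equation}
Here $\Delta_n$ is the sum of the maximal functions of the two stopped stochastic integrals. Doob's inequality and the second test function, with $2p$ in place of $p$, give $\E[\Delta_n^2|\cF_n]\le C\la v_{2p},X_n\ra$.

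Let $\Omega_n=\{\tau>n,\ N_j\ge N_{j-1}\vee e^{\alpha_0j/2}\mbox{ for }n_0\le j\le n\}$. By \eqref{m1}, $\E[\la v_p,m_n\ra;\Omega_n]$ is bounded in $n\ge n_0$ for every $p$. Therefore $\E[(\Delta_n/N_n)^2;\Omega_n]\le Ce^{-\alpha_0n/2}$, and $\Delta_n/N_n\to0$ a.s. on $\bigcap_n\Omega_n$. There, \eqref{m2} and \eqref{W} give the assertion. By \eqref{W}, these intersections cover the event in the lemma as $n_0$ and the level increase.\hfill$\Box$

\smallskip
We localize with the stopping time
$$\zeta=\inf\{t:\ m_t\notin\cK_R\ \mbox{ or }\ W_t\notin[1/R,R]\},\qquad\cC_R=\cC\cap\{\zeta=\infty\}.$$
By the last two lemmas, $\cC_R\uparrow\cC$ a.s. Before $\zeta$ we have $N_t\ge e^{\alpha_0t}/R$, and $N_t/N_u\le C$ for $|t-u|\le1$. On $\cC_R$ we have $\|m_t-m_\infty\|\to0$, and $N_{t+s}/N_t\to e^{\alpha s}$ locally uniformly in $s$.

\subsection{Comparison with the flow}

For $u\ge0$ and $s\in[0,1]$, define $\xi_u(s),\eta_u(s)\in\cH$ by
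\begin{align*}
\la f,\xi_u(s)\ra&=N_u^{-1/2}\int_u^{(u+s)\wedge\zeta}\!\!\int T_{u+s-r}f(x)\,M(dr,dx),\\
\la f,\eta_u(s)\ra&=N_u^{-1/2}\int_u^{(u+s)\wedge\zeta}\!\!\int V^{m_u}_{r-u,s}f(x)\,M(dr,dx).
\end{align*}
Both are zero if $u\ge\zeta$. Put $\xi^*_u=\sup_{s\le1}\|\xi_u(s)\|$.

We use Kotelenez's inequality \cite{Kot}. If $Y$ is a square integrable c\`adl\`ag martingale in a Hilbert space with $Y_0=0$, and $\{T^*_t\}$ is a strongly continuous semigroup with $\|T_t^*\|\le e^{Ct}$, then $\int_0^sT^*_{s-r}dY_r$ has a c\`adl\`ag version and $\E\sup_{s\le1}\|\int_0^sT^*_{s-r}dY_r\|^2\le C\E\|Y_1\|^2$. Since $\|\delta_x\|^2\le Cv_2(x)$, this and the Borel-Cantelli lemma give, for each $h>0$,
\begin{equation}\label{xi}
\sup_u\E(\xi_u^*)^2\le C,\qquad\xi^*_{nh}=O(n)\ \mbox{ a.s.}
\end{equation}

\begin{lemma}\label{step}
There are non-random $c,C>0$ such that a.s. on $\{\zeta=\infty,\ \xi_u^*\le c\sqrt{N_u}\}$,
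\begin{equation}\label{s1}
\sup_{s\le1}\|X_{u+s}-S_sX_u\|\le C\sqrt{N_u}\,\xi_u^*,\qquad\sup_{s\le1}\|m_{u+s}-\Phi_s(m_u)\|\le C\xi_u^*/\sqrt{N_u}.
\end{equation}
Moreover, for each $s\le1$ and each Borel $f$ with $|f|\le v_{1/2}$, a.s. on the same event,
\begin{gather}
\|\eta_u(s)\|\le C\xi_u^*,\qquad\|X_{u+s}-S_sX_u-\sqrt{N_u}\,\eta_u(s)\|\le C(\xi^*_u)^2,\label{s2}\\
|\la f,X_{u+s}-S_sX_u\ra|\le\sqrt{sN_u}\,\chi,\qquad\mbox{where }\E\chi^2\le C.\label{s3}
\end{gather}
\end{lemma}
\textbf{Proof:}\quad The mild form of \eqref{MP} says that $X_{u+\cdot}/N_u=\Psi(T^*_\cdot m_u+N_u^{-1/2}\xi_u)$. By the stochastic Fubini theorem,
$$\eta_u(s)=\xi_u(s)+\int_0^sT^*_{s-r}DQ(S_rm_u)\eta_u(r)\,dr,$$
that is, $\eta_u=D\Psi(T_\cdot^*m_u)\xi_u$. So \eqref{s1} and \eqref{s2} follow from Taylor's formula and Lemma \ref{flow}(ii).

For \eqref{s3}, let $\nu_r=\Phi_r(m_u)$ and $g_r=U^\nu_{r,s}f$. These are $\cF_u$-measurable. For $f\in C_c^\infty$, equations \eqref{MP} and \eqref{FK} give
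$$\la f,X_{u+s}-S_sX_u\ra=\int_0^s\la I_{m_{u+r}-\nu_r}g_r,X_{u+r}\ra\,dr+\int_u^{u+s}\!\!\int g_{r-u}(x)\,M(dr,dx).$$
We have $|g_r|+(s-r)^{1/2}|\nabla g_r|\le Cv_{1/2}$. By this bound and \eqref{U}, the identity is preserved under dominated pointwise limits in $f$, so it holds for Borel $f$. By \eqref{s1}, the first term is at most $C\sqrt{sN_u}\,\xi_u^*$. The second, stopped at $\zeta$, has bracket at most $CsN_u$.\hfill$\Box$

\subsection{A martingale central limit theorem}

Fix $h\in(0,1]$ and write $\eta_j=\eta_{jh}(h)$. On $\cC_R$ put
$$q(g)=A\int_0^he^{\alpha r}\la(P_{h-r}g)^2,m_\infty\ra\,dr,\qquad g\in E_k .$$
We need sums $\sum_j\la g_{i,j},\eta_j\ra$ whose coefficients depend on $m_\infty$, and so are not predictable.

Let $\Omega_0\subset\cC_R$ and let $n_i\to\infty$ be integers. An array $(g_{i,j})$ of random elements of $E_k$ is \emph{admissible} on $\Omega_0$ if $\sum_j\|g_{i,j}\|_k^2=O_\P(1)$ and
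$$\|g_{i,j}-g'_{i,j}\|_k\le\epsilon_ic_{i,j}.$$
Here $g'_{i,j}$ is $\cF_{n_ih}$-measurable and vanishes for $j<n_i$, $\epsilon_i=o_\P(1)$, and the $c_{i,j}\ge0$ are non-random with $\sup_i\sum_jc_{i,j}<\infty$.

\begin{remark}\label{adm}\rm
Let $(Y_l)_{l\in\mathbb Z}$ be random with $\|Y_l\|_k=O(\vartheta^{|l|})$, for constants $\vartheta<\vartheta_1<1$. Then $Y$ is a random element of the separable Banach space of sequences that are $o(\vartheta_1^{|l|})$. So it is a limit in probability of $\cF_{n_ih}$-measurable elements. Hence $g_{i,j}=Y_{j-l_i}$ is admissible if $l_i-n_i\to\infty$. It is also admissible if $l_i=n_i$ and $Y_l=0$ for $l<0$.
\end{remark}

\begin{lemma}\label{clt}
Suppose that $(g_{i,j})$ is admissible and $\sum_jq(g_{i,j})\to v$ in probability on $\Omega_0$. Then for all $\theta\in\R$,
$$\E\Big[1_{\Omega_0}\exp\Big(\mathrm i\theta\sum_j\la g_{i,j},\eta_j\ra\Big)\Big|\cF_{n_ih}\Big]\to1_{\Omega_0}e^{-\theta^2v/2}\quad\mbox{in }L^1 .$$
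\end{lemma}
\textbf{Proof:}\quad Since $\E\sum_jc_{i,j}\|\eta_j\|\le C$, we may replace $g$ by $g'$. Truncating on an $\cF_{n_ih}$-measurable event, we may assume that $\sum_j\|g'_{i,j}\|_k^2$ is bounded by a constant. The sum is then $Z_i=\iint G_i\,dM$ with the predictable integrand
$$G_i(r,x)=1_{\{r\le\zeta\}}N_{jh}^{-1/2}\,V^{m_{jh}}_{r-jh,h}\,g'_{i,j}(x),\qquad jh<r\le(j+1)h .$$
Let $\Theta_i=\int\la\psi(-\mathrm i\theta G_i(r,\cdot)),X_r\ra dr$. Since $|\psi(-\mathrm iy)|\le Ay^2/2$, the integral converges absolutely, with a non-random bound. So $e^{\mathrm i\theta Z_i-\Theta_i}$ is the terminal value of a bounded exponential martingale, and its conditional mean given $\cF_{n_ih}$ is $1$.

By \eqref{psi}, $|\psi(-\mathrm iy)+Ay^2/2|\le y^2\omega(|y|)$ for a bounded increasing $\omega$ with $\omega(0+)=0$. Also $|G_i|\le Ce^{-\alpha_0n_ih/2}v_1$, and $m_r\in\cK$ before $\zeta$. Hence
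$$\Theta_i=-\tfrac12A\theta^2\int\la G_i^2,X_r\ra\,dr+o(1).$$
On $\cC_R$, as $j\to\infty$, we have $V^{m_{jh}}_{r,h}\to P_{h-r}$ in norm and $N_{jh+r}/N_{jh}\to e^{\alpha r}$, uniformly in $r\le h$. Moreover $\la g^2,m_t-m_\infty\ra\to0$ uniformly over $\|g\|_k\le1$, because these functions are locally equicontinuous and bounded by $Cv_2$. Thus $\Theta_i\to-\theta^2v/2$ in probability on $\Omega_0$.

With $Y=1_{\Omega_0}e^{-\theta^2v/2}$, it follows that $1_{\Omega_0}e^{\mathrm i\theta Z_i}-e^{\mathrm i\theta Z_i-\Theta_i}\E[Y|\cF_{n_ih}]\to0$ in $L^1$. Conditioning on $\cF_{n_ih}$ finishes the proof.\hfill$\Box$

\section{Proofs of the main theorems}

\subsection{The strong law}

We work under the assumptions of Theorem \ref{T1}. Let $\cW(x,y)=2\sigma^{-2}(w(x,y)-\kappa x\cdot y)$. Put $\cW_\nu(x)=\la\cW(x,\cdot),\nu\ra$ and $\cW(\nu,\nu)=\la\cW_\nu,\nu\ra$. Let $\mathcal Y=C_b(\R^d)\oplus\R^d$ be the Banach space of sums of a bounded continuous function and a linear function. For $u\in\mathcal Y$ let $g(u)=e^{-u}\varphi/\la e^{-u},\varphi\ra$. For a probability density $\nu$ define
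$$F(\nu)=\Ent(\nu|\varphi)+\tfrac12\cW(\nu,\nu),\qquad\nu^\sharp=g(\cW_\nu),\qquad\cI(\nu)=\la|\nabla\log(\nu/\nu^\sharp)|^2,\nu\ra,$$
where $\Ent$ is relative entropy.

The normalized flow solves $\partial_s\nu=\frac12\sigma^2\,\mathrm{div}(\nu\nabla\log(\nu/\nu^\sharp))$. This is the Wasserstein gradient flow of the semiconvex functional $\frac12\sigma^2F$. The dissipation identity \cite[Chapter 11]{AGS} and the Cauchy-Schwarz inequality give, when $F(\nu)<\infty$,
\begin{equation}\label{diss}
F(\nu)-F(\Phi_s\nu)=\frac{\sigma^2}2\int_0^s\cI(\Phi_r\nu)\,dr,\qquad\dd(\nu,\Phi_s\nu)\le\frac{\sigma^2}2\int_0^s\cI(\Phi_r\nu)^{1/2}dr .
\end{equation}
The density $\nu^\sharp$ is a translate of $\varphi$ times a factor that is bounded above and below, uniformly in $\nu$. It therefore satisfies a uniform logarithmic Sobolev inequality \cite{HS}, and hence Talagrand's inequality \cite{OV}:
\begin{equation}\label{lsi}
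\dd(\nu,\nu^\sharp)^2\le C\,\Ent(\nu|\nu^\sharp)\le C'\,\cI(\nu).
\end{equation}

\begin{lemma}\label{loj}
Let $m=m^\sharp$. There are $\theta\in(0,\frac12]$ and $C$ such that $|F(\nu)-F(m)|^{1-\theta}\le C\cI(\nu)^{1/2}$ whenever $\dd(\nu,m)$ is small enough and $\cI(\nu)\le1$.
\end{lemma}
\textbf{Proof:}\quad Expanding $e^{-u}$ in a power series shows that $g:\mathcal Y\to L^1((1+|x|)dx)$ is analytic. So are
$$\cJ(u)=F(g(u))=-\la u,g(u)\ra-\log\la e^{-u},\varphi\ra+\tfrac12\cW(g(u),g(u))$$
and $\cM(u)=u-\cW_{g(u)}\in\mathcal Y$. This requires no analyticity of $w$. We have $Dg(u)h=-(h-\la h,g(u)\ra)g(u)$, and therefore $D\cJ(u)h=\mathrm{Cov}_{g(u)}(\cM(u),h)$. Let $u_*=\cW_m$. Then $\cM(u_*)=0$, and near $u_*$,
\begin{equation}\label{DJ}
\|D\cJ(u)\|\le C\|\cM(u)\|.
\end{equation}

The measures $Dg(u_*)h$ with $\|h\|\le1$ are dominated by $C(1+|x|)m$. So they are relatively compact in the dual of the Lipschitz functions, and their images under $\nu\mapsto\cW_\nu$ are relatively compact in $\mathcal Y$. Thus $D\cM(u_*)$ is the identity plus a compact operator, and $D\cM(u_*)+\Pi$ is invertible for some operator $\Pi$ of finite rank. Let $\Xi$ be the local analytic inverse of $u\mapsto\cM(u)+\Pi(u-u_*)$, and let $\jmath$ be the restriction of $\cJ\circ\Xi$ to the range of $\Pi$.

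For $u$ near $u_*$ put $y=\Pi(u-u_*)$. Then $u=\Xi(\cM(u)+y)$, so $\|u-\Xi(y)\|\le C\|\cM(u)\|$. Hence $\|\cM\|\le C\|\cM(u)\|$ on the segment from $u$ to $\Xi(y)$. By \eqref{DJ},
$$|\cJ(u)-\jmath(y)|\le C\|\cM(u)\|^2,\qquad|\nabla\jmath(y)|\le C\|\cM(u)\| .$$
\L ojasiewicz's inequality \cite{Loj} for an analytic function of finitely many variables gives $|\jmath(y)-\jmath(0)|^{1-\theta}\le C|\nabla\jmath(y)|$ near $0$, for some $\theta\in(0,\frac12]$. Consequently $|\cJ(u)-\cJ(u_*)|^{1-\theta}\le C\|\cM(u)\|$.

Now take $u=\cW_\nu$. Then $\cJ(u)=F(\nu^\sharp)$ and $\|\cM(u)\|=\|\cW_{\nu-\nu^\sharp}\|\le C\dd(\nu,\nu^\sharp)$. A direct computation gives
$$F(\nu)-F(\nu^\sharp)=\Ent(\nu|\nu^\sharp)-\tfrac12\cW(\nu-\nu^\sharp,\nu-\nu^\sharp).$$
The last term is $O(\dd(\nu,\nu^\sharp)^2)$, since $\nabla_x\nabla_y\cW$ is bounded. The lemma follows from \eqref{lsi}.\hfill$\Box$

\smallskip
\textbf{Proof of Theorem \ref{T1}:}\quad We first bound the center of mass. Since $\kappa\le b$, Jensen's inequality gives
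$$\la(L+K_m\cdot\nabla)|x|^2,m\ra\le C\la1+|x|,m\ra\le\tfrac\alpha2\la|x|^2,m\ra+C'.$$
Thus $\E\la|x|^2,X_t\ra\le Ce^{3\alpha t/2}$, and $Y_t=\int_0^t\!\int e^{-\alpha s}x\,M(ds,dx)$ is bounded in $L^2$. The process $y_t=e^{-\alpha t}\la x,X_t\ra$ satisfies
$$dy_t=-(b-\kappa)y_t\,dt+W_t\Big(\iint K_0\,dm_t\,dm_t\Big)dt+dY_t .$$
If $\kappa<b$, it follows that $y$ is bounded. If $\kappa=b$, the double integral vanishes by antisymmetry, and $y$ is again bounded. So $\la x,m_t\ra=y_t/W_t$ is bounded on $\cE^c$. By Lemma \ref{mom} we may work on $\{\zeta=\infty\}$.

Put $\nu_n=\Phi_1(m_n)$ and $d_n^2=\int_0^1\cI(\Phi_s\nu_n)ds$. By \eqref{xi} and \eqref{s1}, $\|m_{n+1}-\nu_n\|$ is exponentially small. By Lemma \ref{flow}(iii), the sequence $\nu_n$ is bounded in $L^2(v_2dx)$, and $\nu_{n+1}-\Phi_1\nu_n$ is exponentially small in that space. On bounded sets of probability densities in $L^2(v_2dx)$, the functional $F$ is bounded and H\"older continuous. This follows from H\"older's inequality and
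$$|s\log s-t\log t|\le C|s-t|^{1/2}+C|s-t|(s+t).$$
So \eqref{diss} gives $F(\nu_{n+1})\le F(\nu_n)-\frac12\sigma^2d_n^2+Ce^{-2cn}$ for some $c>0$. Hence $F(\nu_n)$ has a limit $F_\infty$. For large $C_1$, the quantities
$$\Delta_n=F(\nu_n)-F_\infty+C_1e^{-2cn},\qquad\delta_n=d_n+e^{-cn}$$
satisfy $\Delta_n\downarrow0$ and $\Delta_n-\Delta_{n+1}\ge c'\delta_n^2$. In particular $\delta_n\to0$.

Choose $s_n\in[0,1]$ such that $\widehat\nu_n=\Phi_{s_n}\nu_n$ has $\cI(\widehat\nu_n)\le d_n^2$. By \eqref{diss}, $\dd(\widehat\nu_n,\nu_n)\le Cd_n$ and $|F(\widehat\nu_n)-F(\nu_n)|\le Cd_n^2$. The sequence $\widehat\nu_n$ is thus relatively compact for $\dd$. Each limit point $m$ satisfies $m=m^\sharp$ by \eqref{lsi}, and $F(m)=F_\infty$ by Lemma \ref{loj}. Cover the limit set by finitely many neighborhoods from that lemma and take the least $\theta$. We obtain $\Delta_n^{1-\theta}\le C\delta_n$ for large $n$. By concavity,
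$$\Delta_n^\theta-\Delta_{n+1}^\theta\ge\theta\Delta_n^{\theta-1}(\Delta_n-\Delta_{n+1})\ge c''\delta_n .$$
So $\sum\delta_n<\infty$. By \eqref{diss}, $\sum\dd(\nu_n,\nu_{n+1})<\infty$, and $\Phi_s\nu_n$ converges to a limit $m_\infty$ uniformly in $s\le1$.

By \eqref{s1}, $\sup_{s\le1}\|m_{n+1+s}-\Phi_s\nu_n\|\to0$. Since $m_t\in\cK$, we conclude that $m_t\to m_\infty$, both for $\dd$ and against continuous $f\in\mathcal P$. The limit is a steady state by Theorem \ref{T2}, which is proved next.\hfill$\Box$

\subsection{Construction of the shadow}

We work on $\cC_R$. By \eqref{xi} and \eqref{s1}, $\Phi_s(m_\infty)=\lim_nm_{n+s}=m_\infty$. With Lemma \ref{mom}, this shows that $m_\infty$ is a steady state.

For a time step $h$, let $B=e^{-\alpha h/2}P_h^*$ on $\cH$. Let $\Pi$ be its spectral projection for $\{|z|>1\}$. It has finite rank, and $\Pi^*f=f_+$. Define
$$G_i=B^{i-1}(\Id-\Pi)\quad(i\ge1),\qquad G_i=-B^{i-1}\Pi\quad(i\le0).$$
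Choose $\delta\in(0,\alpha_0h/2)$ such that $B$ has no spectrum in $\{1<|z|\le e^\delta\}$. As $i\to+\infty$, $\|G_i\|$ grows at most polynomially. So $\sum_ie^{-\delta'i}\|G_i\|<\infty$ for all $\delta'\in(0,\delta]$. If $D_{n+1}=BD_n+y_n$ for $n\ge T$ and $\|D_n\|=O(e^{\delta n})$, then
\begin{equation}\label{LP}
D_n=B^{n-T}(\Id-\Pi)D_T+\sum_{j\ge T}G_{n-j}y_j .
\end{equation}
To see this, iterate $(\Id-\Pi)D_n$ forwards from $T$, and $\Pi D_n$ backwards from infinity.

\smallskip
\textbf{Proof of Theorem \ref{T2}:}\quad Take $h=1$. We look for $\overline X_n=X_n-\sqrt{N_n}D_n$. By homogeneity, $\overline X_{n+1}=S_1\overline X_n$ is equivalent to
\begin{equation}\label{rec}
D_{n+1}=BD_n+R_n(D_n)+e_n,
\end{equation}
where $e_n=(X_{n+1}-S_1X_n)/\sqrt{N_{n+1}}$ and
$$R_n(D)=\frac{N_n}{\sqrt{N_{n+1}}}\big[S_1m_n-S_1(m_n-N_n^{-1/2}D)\big]-BD .$$
We have $\|e_n\|=O(n)$ and $R_n(0)=0$. By Lemma \ref{flow}, the Lipschitz constant of $R_n$ on $\{\|D\|\le e^{\delta n}\}$ tends to $0$.

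We next choose a boundary condition that keeps $\overline X_T$ positive. Since $m_\infty$ has full support, no nonzero $f\in E_k$ annihilates $\{\phi m_\infty:\phi\in C_c^\infty\}$. So this set is dense in $\cH$, and there are $\phi_1,\dots,\phi_l\in C_c^\infty$ such that the $\Pi(\phi_im_\infty)$ form a basis of $\Pi\cH$. For large $T$ the $\Pi(\phi_im_T)$ also form a basis. For $y\in\Pi\cH$ let $\iota_Ty=\sum c_i\phi_im_T$ be determined by $\Pi\iota_Ty=y$. Then $\sum|c_i|\le C\|y\|$, uniformly in large $T$.

Give sequences indexed by $n\ge T$ the norm $\sup_ne^{-\delta n}\|y_n\|$. The linear map
$$(\mathcal Ty)_n=\sum_{j\ge T}G_{n-j}y_j+B^{n-T}(\Id-\Pi)\,\iota_T\sum_{j\ge T}G_{T-j}y_j$$
is bounded uniformly in $T$. The sequence $D=\mathcal Ty$ satisfies $D_{n+1}=BD_n+y_n$ and $D_T=\iota_T\Pi D_T$. For large $T$, the map $D\mapsto\mathcal T(R(D)+e)$ is a contraction of the unit ball. Its fixed point solves \eqref{rec}, and
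$$\overline X_T=\Big(1-N_T^{-1/2}\sum_ic_i\phi_i\Big)X_T,\qquad\sum_i|c_i|\le Ce^{\delta T}.$$
This is a positive measure if $T$ is large.

It remains to improve $e^{\delta n}$ to $e^{o(n)}$. Write $R_n(D_n)=O_nD_n$ with linear operators $O_n\to0$, and let $\delta'\in(0,\delta)$. Consider \eqref{LP} from a large time $T'$, with $y_j=O_jD_j+e_j$ and with its first term regarded as given. It is a contracting fixed point equation for both weights $\delta$ and $\delta'$. The two solutions coincide, so $\|D_n\|=O(e^{\delta'n})$. Finally, \eqref{s1} gives $\|X_{n+s}-S_s\overline X_n\|\le C\sqrt{N_n}(\xi_n^*+\|D_n\|)$ for $s\le1$, which proves \eqref{shadow}.

The shadow is measurable if $R$, $\delta$, the $\phi_i$ and $T$ are each taken to be the first suitable choice in a countable list.\hfill$\Box$

\subsection{The central limit theorem}

\textbf{Proof of Theorem \ref{T3}:}\quad Fix $h\in(0,\frac12]$ and write $t=nh+s$ with $s\in[h,2h)$. It suffices to let $t\to\infty$ along sequences for which $s$ converges. We may also split $\cC^*$ into countably many events. So we work on an event $\Omega_0\subset\cC_R$ on which:
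\begin{itemize}
\item (a) holds throughout, or (b) holds throughout;
\item $f_0=0$ throughout, or $f_0\neq0$ throughout and $\ell(f)$ is constant;
\item the exponents in the pathwise bounds below, including $\delta$, are non-random.
\end{itemize}
Put $c_t=1$ if $f_0=0$, and $c_t=t^{\ell+1/2}$ otherwise.

\emph{Step 1: linearization.} Let $D_j=(X_{jh}-\overline X_{jh})/\sqrt{N_{jh}}$. Both $\|D_j\|$ and $\xi^*_{jh}$ grow subexponentially. By \eqref{s2} and Lemma \ref{flow}, for large $j$,
\begin{equation}\label{lin}
D_{j+1}=BD_j+e^{-\alpha h/2}\eta_j+r_j,\qquad\|r_j\|\le\epsilon_j(\|D_j\|+\xi^*_{jh}),
\end{equation}
where $\epsilon_j=C(\|m_{jh}-m_\infty\|+e^{-\alpha_0jh/4})$. Here we used $N_{(j+1)h}/N_{jh}=e^{\alpha h}+O(\epsilon_j)$, which follows from \eqref{s1}.

Under (b), both $r_j$ and $\epsilon_j\|D_j\|$ are exponentially small.

Under (a), $\|G_i\|\le C\vartheta^{|i|}$ for some $\vartheta<1$. By \eqref{LP},
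$$\|D_i\|\le C\vartheta^{i-T}\|D_T\|+C\sum_{j\ge T}\vartheta^{|i-j|}(\xi_{jh}^*+\epsilon_j\|D_j\|),$$
with $C$ independent of $T$. Let $\vartheta<\vartheta_1<1$, multiply by $\vartheta_1^{|n-i|}$ and sum over $i\ge T$. For large $T$ the terms $\epsilon_j\|D_j\|$ are absorbed by the left side, which is finite. By \eqref{xi} we obtain
\begin{equation}\label{tight}
\sum_{j\ge T}\vartheta_1^{|n-j|}(\|D_j\|+\xi^*_{jh})=O_\P(1),\qquad\mbox{hence}\qquad\sum_{j\ge T}\vartheta^{|n-j|}\|r_j\|=o_\P(1).
\end{equation}
In both cases $\epsilon_n\|D_n\|=o_\P(1)$.

\emph{Step 2: reduction to a weighted sum.} By Lemma \ref{flow}(iii),
$$\la f,S_sX_{nh}-\overline X_t\ra/\sqrt{N_{nh}}=\la P_sf,D_n\ra+O(\epsilon_n\|D_n\|).$$
Insert \eqref{LP} and \eqref{lin}, and put
$$g_{t,j}=\frac{e^{-\alpha(s+h)/2}}{c_t}\,G^*_{n-j}P_sf=\frac{e^{-\alpha(t-jh)/2}}{c_t}\times
\begin{cases}P_{t-(j+1)h}(f_0+f_-),&j<n,\\-P_{t-(j+1)h}f_+,&j\ge n.\end{cases}$$
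The first term of \eqref{LP} contributes $o(c_t)$. We also have $\sum_{j\ge T}\la g_{t,j},r_j\ra=o_\P(1)$. Under (a) this is \eqref{tight}. Under (b) it holds because $r_j$ is summable, while $g_{t,j}$ is bounded and tends to $0$ for each $j$. For the same reason, terms with $j<T$ may be added freely. With \eqref{s3} we obtain
\begin{equation}\label{main}
\frac{\la f,X_t-\overline X_t\ra}{c_t\sqrt{e^{\alpha s}N_{nh}}}=\sum_{j\ge0}\la g_{t,j},\eta_j\ra+o_\P(1)+\sqrt h\,\chi_t,
\end{equation}
where $\E\chi_t^2\le C$ with $C$ independent of $h$ and $t$. Note that $e^{\alpha s}N_{nh}/N_t\to1$.

\emph{Step 3: admissibility.} The sum $\sum_j\|g_{t,j}\|_k^2$ is bounded, by the choice of $c_t$. If $f_0=0$, then $g_{t,j}$ depends only on $j-n$ and $s$. It decays geometrically in $|j-n|$ and is continuous in $s$. So Remark \ref{adm} applies with $n_i=\lfloor n/2\rfloor$.

Suppose $f_0\ne0$. Then (b) holds and $\|g_{t,j}\|_k\le Ct^{-1/2}$. Let $n'=\lfloor t^{1/4}\rfloor$ and $m'=m_{n'h}$. For $j<n'$ and for $j\ge n$ put $g'_{t,j}=0$. These indices cause errors of total size $O(t^{-1/4})$.

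For $n'\le j<n$, define $g'_{t,j}$ by the first formula for $g_{t,j}$, with $m'$ in place of $m_\infty$. That is, we use $\alpha(m')$, $DS_s(m')^*f$, $B'=e^{-\alpha(m')h/2}DS_h(m')$, and the spectral projection $\Pi'$ of $B'$ for $\{|z|>e^\delta\}$. (We put $g'_{t,j}=0$ if $m'\notin\cK$ or if the spectrum meets the circle $|z|=e^\delta$.) These are $\cF_{n'h}$-measurable. By Lemma \ref{flow}(iii) and the contour formula for $\Id-\Pi'$, each differs from its limit by $O(\|m'-m_\infty\|)=O(e^{-cn'})$.

For any operators $Y,Y'$, with $\mu=\max_{i\le n}\|Y^i\|$, expanding the power gives
$$\|Y'^i-Y^i\|\le\mu\big((1+\mu\|Y'-Y\|)^n-1\big),\qquad i\le n .$$
For $Y=B(\Id-\Pi)$, the number $\mu$ is at most polynomial in $n$. So $\|g_{t,j}-g'_{t,j}\|_k\le Ct^Ce^{-cn'}$ for $n'\le j<n$. The array is therefore admissible with $n_i=n'$.

\emph{Step 4: the variance.} From the definition of $q$,
$$\sum_jq(g_{t,j})=\frac A{c_t^2}\int_s^te^{-\alpha r}\la(P_r(f_0+f_-))^2,m_\infty\ra\,dr+\frac A{c_t^2}\int_{-\infty}^se^{-\alpha r}\la(P_rf_+)^2,m_\infty\ra\,dr .$$
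If $f_0\ne0$, this tends to $\rho_f^2$. If $f_0=0$, its limit is $\sigma_f^2+O(h)$, because $|P_rf_\pm|\le Cv_1$ for $0\le r\le1$. Apply Lemma \ref{clt} in \eqref{main}, on any sub-event of $\Omega_0$. Then sum over the events $\Omega_0$ contained in $\cC_R$, let $h\to0$, and finally let $R\to\infty$.\hfill$\Box$

\subsection{The three regimes}

We work on $\cC_R$ with $h=1$, and write $\Lambda=\Lambda_1$. In this subsection $e_j=m_{j+1}-\Phi_1(m_j)$. By \eqref{s1} and \eqref{s2}, for large $j$,
\begin{equation}\label{ej}
\|e_j\|\le C\xi_j^*/\sqrt{N_j},\qquad e^\alpha\sqrt{N_j}\,e_j=\eta_j-\la1,\eta_j\ra m_\infty+o(1)\xi_j^* .
\end{equation}
The next lemma yields all the non-degeneracy statements. We compare two independent continuations of $X$, which allows uncountably many steady states to be treated at once.

\begin{lemma}\label{two}
Let $\rho>0$ be a constant and $m$ a fixed probability measure. Let $\Omega_0\subset\cC_R$ be an event on which $e^{-\alpha/2}<\rho<e^{-\gamma}$ and $\Lambda$ has no eigenvalue of modulus $\rho$. Suppose that either $\rho>1$, or $\|m_j-m\|=O(\rho^j)$ on $\Omega_0$. Then $\P(\Omega_0)=0$.
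\end{lemma}
\textbf{Proof:}\quad We may assume that $e^{-\alpha/2}\le\vartheta\rho$ on $\Omega_0$ for a constant $\vartheta<1$. Choose measurably a number $z$ with $|z|=e^{-\gamma}$ and a complex function $g\in E_k$ such that
$$e^{-\alpha}P_1g=zg,\qquad\la g,m_\infty\ra=0,\qquad\re g\ne0 .$$
Put $Y_i=\re(z^{-i}e^{-\alpha i/2}g)$, $Z_n=\sum_{i\ge0}\la Y_i,\eta_{n+i}\ra$ and $v=\sum_{i\ge0}q(Y_i)>0$. By Remark \ref{adm} and Lemma \ref{clt},
\begin{equation}\label{cond}
\E[1_{\Omega_0}e^{\mathrm iZ_n}|\cF_n]\to1_{\Omega_0}e^{-v/2}\quad\mbox{in }L^1 .
\end{equation}
By \eqref{xi}, \eqref{ej} and $N_{j+1}/N_j\to e^\alpha$,
\begin{equation}\label{Z}
\sqrt{N_n}\sum_{i\ge0}(1+i)\rho^{-i}\|e_{n+i}\|=O_\P(1),\qquad e^\alpha\sqrt{N_n}\,\re\sum_{i\ge0}z^{-i}\la g,e_{n+i}\ra=Z_n+o_\P(1).
\end{equation}

The collection $(1_{\Omega_0},z,g,(m_j,N_j,\eta_j,\xi_j^*)_j)$ is a random element of a Polish space. For each $n$, take a copy of it that is conditionally independent given $\cF_n$, and mark the copy by primes. Then $m'_n=m_n$ and $N_n'=N_n$. Every random variable is a limit in probability of $\cF_n$-measurable ones. So $(1_{\Omega_0},z,g,m_\infty)$ and its copy differ by $o_\P(1)$ as $n\to\infty$. In particular $\P(\Omega_0\cap\Omega_0')\to\P(\Omega_0)$.

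On $\Omega_0\cap\Omega'_0$ let $u_j=m_j-m_j'$. Then $u_n=0$, $\|u_j\|=O(\rho^j)$, and
$$u_{j+1}=\Lambda u_j+O_ju_j+e_j-e'_j,\qquad\sup_{j\ge n}\|O_j\|=o_\P(1).$$
The operator $\Lambda/\rho$ has no spectrum on the unit circle. Apply the analogue of \eqref{LP} for this operator to the bounded sequence $\rho^{-i}u_{n+i}$, and absorb the terms $O_ju_j$. With \eqref{Z} this gives $\sqrt{N_n}\sup_i\rho^{-i}\|u_{n+i}\|=O_\P(1)$.

Since $\la g,\Lambda u\ra=z\la g,u\ra$, $|z|>\rho$ and $u_n=0$, a telescoping sum gives
$$\sum_{i\ge0}z^{-i}\la g,e_{n+i}-e'_{n+i}\ra=-\sum_{i\ge0}z^{-i}\la g,O_{n+i}u_{n+i}\ra=o_\P(N_n^{-1/2}).$$
By the first part of \eqref{Z}, we may replace $(z,g)$ by $(z',g')$ in the terms containing $e'$. The second part then gives $Z_n-Z_n'=o_\P(1)$ on $\Omega_0\cap\Omega_0'$. Conditional independence and \eqref{cond} yield
$$\P(\Omega_0)=\lim_n\E\big[1_{\Omega_0\cap\Omega'_0}e^{\mathrm i(Z_n-Z'_n)}\big]=\lim_n\E\big|\E[1_{\Omega_0}e^{\mathrm iZ_n}|\cF_n]\big|^2=\E[e^{-v};\Omega_0].$$
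Since $v>0$, this forces $\P(\Omega_0)=0$.\hfill$\Box$

\smallskip
\textbf{Proof of Theorem \ref{T4}:}\quad The event $\cC\cap\{\gamma<0\}$ is a countable union of events as in Lemma \ref{two}, with rational $\rho>1$. So it is null. The same lemma with rational $\rho<1$ proves (iv).

Suppose $\gamma>0$ and put $y_n=m_n-m_\infty$. By \eqref{xi}, \eqref{s1} and Taylor's formula, uniformly in $s\le1$,
\begin{equation}\label{y}
m_{n+s}-m_\infty=\Lambda_sy_n+O(\|y_n\|^2+nN_n^{-1/2}).
\end{equation}
We have $y_n\to0$ and $N_n=e^{\alpha n+o(n)}$. In suitable equivalent norms, $\|\Lambda\|$ is arbitrarily close to $e^{-\gamma}$. Iterating \eqref{y} therefore gives
\begin{equation}\label{rate}
\|y_n\|\le\exp\big(-n\min(\gamma,\alpha/2)+o(n)\big).
\end{equation}
This completes (i).

If $\alpha\le2\gamma$, then \eqref{s1} and \eqref{rate} give $N_{n+1}/N_n=e^\alpha+O(e^{-\alpha n/2+o(n)})$. So $e^{-\alpha n}N_n=\widetilde W+O(e^{-\alpha n/2+o(n)})$ with $\widetilde W\in(0,\infty)$. Using \eqref{rate} and \eqref{s1} once more, we get $\|X_t-\widetilde We^{\alpha t}m_\infty\|\le e^{\alpha t/2+o(t)}$. This is (ii).

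If $\alpha>2\gamma>0$, the error in \eqref{y} is $O(e^{-(\gamma+2\epsilon)n})$ for some $\epsilon>0$. Decrease $\epsilon$ so that $\Lambda$ has no spectrum in $\{e^{-\gamma-2\epsilon}\le|z|<e^{-\gamma}\}$. Let $\Pi_\gamma$ be the spectral projection for $\{|z|=e^{-\gamma}\}$. By \eqref{y}, the increments of $\Lambda^{-n}\Pi_\gamma y_n$ are $O(n^Ce^{-2\epsilon n})$, so this sequence has a limit $H_\infty$. Also $(\Id-\Pi_\gamma)y_n=O(e^{-(\gamma+\epsilon)n})$. With \eqref{y}, this gives the expansion in (iii).

On $\{H_\infty=0\}$ we have $\|y_n\|=O(\rho^n)$ for a rational $\rho$ with $\max(e^{-\alpha/2},e^{-\gamma-\epsilon})<\rho<e^{-\gamma}$. Steady states with $\gamma>0$ are attracting fixed points of $\Phi_1$, so they are isolated and there are countably many of them. Applying Lemma \ref{two} to each shows that $H_\infty\ne0$ a.s.\hfill$\Box$

\end{document}
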